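# Universal Spatial Dispersion of the Diffusion Coefficient in the Anderson Metal and Its Experimental Verification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the leading spatial dispersion of the diffusion coefficient of a three-dimensional disordered metal at any distance from the mobility edge. It has the form $D(q,\omega)=D(0,\omega)/(1+q^2R^2)$ with $R^2\simeq c\,\xi^2\ln[\min(1/q,L_\omega)/a]$. Here $\xi=e^2/4\pi h\sigma$ is fixed by the measured conductivity, $c=4/3$ in the orthogonal and symplectic classes, and $c=8/15$ in the unitary class. Only the length $a$ is not universal. The non-locality scale therefore cannot shrink to atomic size at the transition. We also derive the two-loop transport equation of a bounded sample in the orthogonal class. It shows that the nonlinear voltage drop in a slab does not follow the proposed law $(R/L)^\eta$. The dispersion can be measured instead with two tunnel contacts. The results follow from the low-energy field theory of the metal. For a many-channel network the coefficient $8/15$ is also proved microscopically.

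PACS 71.30.+h, 72.15.Rn

**1.** The dependence of the generalized diffusion coefficient $D(q,\omega)$ on the wave number is an old point of disagreement in localization theory. Write

$$D(q,\omega)=\frac{D(0,\omega)}{1+q^2R^2}. \tag{1}$$

Two behaviors of the non-locality scale $R$ near the mobility edge have been proposed.

- In Chalker's picture [2], $R$ is of the order of the smaller of the correlation length and the diffusion length $L_\omega$. At larger wave numbers $D\propto q^{d-2-\eta}$, where $\eta=d-D_2$ is a multifractal exponent.

- In Suslov's symmetry theory [3], and in the extended self-consistent theory reviewed in [1], $R$ stays finite and is of atomic size at the transition.

Groshev and Novokshonov [1] proposed to decide between them by measuring the voltage profile in a slab of thickness $L\gg R$. They assumed that the kernel of the slab follows from the bulk kernel by the method of images, and they interpolated between Chalker's asymptotic forms. They obtained a nonlinear voltage $\Delta U_{\max}\propto(R/L)^\eta$ in the first case and zero in the second.

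Suslov later argued that the answer depends on how $D$ is defined, and left the observable coefficient undetermined [4]. Odd powers of the diffusion propagator appear in his pole approximation for the density correlator, but he found that approximation inapplicable. The self-consistent theory [5], still used to interpret experiments [6], has no spatial dispersion. For open samples it has a local, position-dependent coefficient [7]. This local description has field-theoretic support [8] and has been compared with exact results for wires [9].

Two-loop calculations exist near two dimensions [10], for the polarizability of small samples, and for critical random matrices [11]. The closest to ours is that of Ostrovsky, Nakayama, Muttalib and Wölfle [12], who treated $d=3$ at $q=0$ in the unitary class.

In this letter we calculate the $q$-dependence in $d=3$ and obtain $R^2(q,\omega)$ explicitly, Eqs. (12)–(14). We then replace the image assumption of [1] by a derived equation, Eq. (18), and its law for $\Delta U_{\max}$ by Eq. (22). Finally we give a test with no adjustable parameter, Eq. (28).

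We consider non-interacting particles in short-range disorder that is isotropic and inversion symmetric on average. Parts 2–4 rest on the standard assumption that the metal is described at long distances by a local action for its Goldstone modes. They do not assume weak disorder, small $d-2$ or one-parameter scaling. Part 5 dispenses with this assumption for a particular model.

**2.** We put $\hbar=1$ and measure conductances in units of $e^2/h$. The density of states $n_F$ and the dc conductivity $\sigma=2\pi n_FD$ refer to one spin species if spin is conserved, and to both otherwise. Define

$$\mathcal R(x,y)=\frac{\langle G^R_{E+\omega}(x,y)\,G^A_E(y,x)\rangle}{(2\pi n_F)^2},\qquad \mathcal K=\mathcal R^{-1}.$$

In an unbounded medium

$$\mathcal K(q,\omega)=2\pi n_F\,[-i\omega+q^2D(q,\omega)]. \tag{2}$$

This is the observable $D(q,\omega)$. The full density response also contains terms regular at $q=\omega=0$. At the order considered they add a polynomial to $\mathcal K$, and so change $R^2$ only by a constant.

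Symmetry fixes the leading part of the action to be the nonlinear $\sigma$-model [10,13]. In rational coordinates it reads

$$S=\frac{\beta\sigma}{2}\int d^dx\;{\rm tr}\Big[(1-ZZ^\dagger)^{-1}\nabla Z\,(1-Z^\dagger Z)^{-1}\nabla Z^\dagger+\kappa^2ZZ^\dagger(1-ZZ^\dagger)^{-1}\Big]. \tag{3}$$

Here $\kappa^2=-i\omega/D$ and $L_\omega=1/|\kappa|$. The $m\times m$ matrix $Z$ is real in the orthogonal class ($\beta=1$) and complex in the unitary class ($\beta=2$), and $m\to0$. The observable is

$$\mathcal R(x,y)=\langle W_{11}(x)W^*_{11}(y)\rangle,\qquad W=Z(1-Z^\dagger Z)^{-1}.$$

The free propagator is $P(q)=1/\sigma(q^2+\kappa^2)$. In $d=3$,

$$P(r)=\frac{\xi}{r}\,e^{-\kappa r},\qquad \xi=\frac1{4\pi\sigma}. \tag{4}$$

If one-parameter scaling holds, $\xi$ is proportional to the correlation length. We calculate at $\kappa>0$ and continue analytically.

The full action and the observable also contain all higher-gradient and higher-frequency terms allowed by symmetry, with unknown coefficients. We treat them by the power counting familiar from pions and ordered magnets [14]. Let $q,\kappa\sim p\to0$. In dimensional regularization each loop costs a factor $p$. Each additional pair of gradients, or power of $\omega$, costs $p^2$.

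Hence $\sigma$ in (3) is the exact dc conductivity, and the expansion parameter is the momentum, whatever the strength of the disorder. Through order $p^4$ in $\mathcal K$ the unknown terms enter only at tree level. Their sole effect on $R^2$ is again an additive constant.

There are no cubic vertices, so all one-loop diagrams are tadpoles. Tadpoles contribute to $\mathcal K$ only terms of the form $A(\omega)+B(\omega)q^2$. Non-analytic dispersion can therefore first arise at two loops, from the exchange of three modes.

**3.** The quartic vertex of (3) is

$$\frac{\beta\sigma}{4}\,[(k_1+k_3)^2+2\kappa^2]\;{\rm tr}\,Z_1Z_2^\dagger Z_3Z_4^\dagger ,$$

where the $j$-th factor carries momentum $k_j$. The field $W(q)$ produces three modes either through its own cubic term or through this vertex. The sum of the two amplitudes is

$$\sigma P(q)\,V_2\,Z_1Z_2^\dagger Z_3,\qquad V_j=q^2-\kappa^2-(q-k_j)^2,\qquad k_1+k_2+k_3=q. \tag{5}$$

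Contract $(Z_1Z_2^\dagger Z_3)_{11}$ with the conjugate of $(Z_{1'}Z_{2'}^\dagger Z_{3'})_{11}$. A closed index loop, which gives a factor $m\to0$, occurs exactly when $1$ is paired with $1'$ or $3$ with $3'$. For real $Z$ this leaves the reversal and the two cyclic permutations. For complex $Z$ it leaves only the reversal. The contribution to $\mathcal K$ is thus $-\Sigma_\beta$, where

$$\Sigma_\beta(q)=\sigma^2\int_{k_1,k_2}P(k_1)P(k_2)P(k_3)\;V_2\,\big[V_2+\delta_{\beta1}(V_1+V_3)\big]. \tag{6}$$

In the orthogonal class we use the identity

$$V_1+V_2+V_3=2q^2-K_1-K_2-K_3,\qquad K_j=k_j^2+\kappa^2. \tag{7}$$

After symmetrization the polynomial in (6) becomes $\frac13(2q^2-\sum K_j)^2$. Each $K_j$ cancels a propagator. Let $H=\int_kP(k)$. The terms $q^2K_j$ give $-4\sigma q^2H^2$, the terms $K_j^2$ give $\sigma(q^2-\kappa^2)H^2$, and the terms $K_iK_j$ with $i\ne j$ vanish. Therefore

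$$\Sigma_1(q)=\frac43\,\sigma^2q^4\int d^dr\,e^{-iqr}P(r)^3-\sigma(3q^2+\kappa^2)H^2. \tag{8}$$

In the unitary class, Eq. (6) in the coordinate representation is

$$\Sigma_2(r)=\sigma^2\big[(\Delta+\kappa^2)^2P^3-2(\Delta+\kappa^2)(P\,\Delta P^2)+P\,\Delta^2P^2\big]. \tag{9}$$

For $d=3$ we have

$$P^2=\xi^2\int_{2\kappa}^\infty d\mu\,\frac{e^{-\mu r}}{r},\qquad P\,\frac{e^{-\mu r}}{r}=\xi\int_{\mu+\kappa}^\infty dM\,\frac{e^{-Mr}}{r}.$$

At $r\neq0$ a Laplacian acting on $P^2$ gives $\mu^2$, and one acting on the whole product gives $M^2$. Thus

$$\Sigma_\beta(r)=\sigma^2\xi^3\int_{3\kappa}^\infty dM\,\rho_\beta(M)\,\frac{e^{-Mr}}{r}, \tag{10}$$

$$\begin{aligned}\rho_1&=\tfrac43M^4(M-3\kappa),\\ \rho_2&=\int_{2\kappa}^{M-\kappa}(M^2+\kappa^2-\mu^2)^2d\mu=\tfrac2{15}\big(4M^5-15\kappa M^4+10\kappa^2M^3-27\kappa^5\big).\end{aligned} \tag{11}$$

Equation (10) determines $\Sigma_\beta(q)$ up to a quadratic polynomial in $q^2$. The Fourier transform of $e^{-Mr}/r$ is

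$$\frac{4\pi}{M^2+q^2}=4\pi\Big[\frac1{M^2}-\frac{q^2}{M^4}+\frac{q^4}{M^4(M^2+q^2)}\Big].$$

The $q^0$ part of $\mathcal K$ is fixed by particle conservation, and the $q^2$ part belongs to $D(0,\omega)$. Comparing the remainder with (1) and (2), we find

$$R^2(q,\omega)=\xi^2\int_{3\kappa}^{1/a}\frac{\rho_\beta(M)\,dM}{M^4(M^2+q^2)} . \tag{12}$$

The corrections vanish as $q,\kappa\to0$. All the unknown local $q^4$ terms are collected in the length $a$, which depends on neither $q$ nor $\omega$. The integral is elementary. In the orthogonal class it gives

$$R^2=\frac43\,\xi^2\left[\ln\frac{1}{a\sqrt{q^2+9\kappa^2}}-\frac{3\kappa}{q}\arctan\frac{q}{3\kappa}\right]. \tag{13}$$

The symplectic perturbation series follows from the orthogonal one by $\sigma\to-\sigma$ [15], so (13) holds for it as well. In all three classes

$$\boxed{R^2=c\,\xi^2\left[\ln\frac{\min(1/q,L_\omega)}{a}+O(1)\right],\qquad c_{\rm orth}=c_{\rm sympl}=\frac43,\quad c_{\rm unit}=\frac8{15}.} \tag{14}$$

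No choice of $a$ can remove the logarithm. Its coefficient grows as $\sigma^{-2}$ on approaching the mobility edge. This excludes the second scenario of Part 1 for the observable diffusion coefficient.

At $\omega=0$ the correction to $\mathcal R(q)$ is $R^2/\sigma=4\pi c\,\xi^3\ln(1/qa)$. Hence

$$\mathcal R(r)=\frac{\xi}{r}+c\,\frac{\xi^3}{r^3}+O(r^{-5}), \tag{15}$$

up to logarithms in the remainder.

Power counting would allow an $r^{-4}$ term, but it vanishes for the following reason. All massless tadpoles are zero, so the only diagram of that order is the three-mode exchange in which two of the modes rescatter. Let these two have total momentum $p$ and relative momenta $l$ and $l'$. Terms that cancel a propagator are scaleless and drop out. The outer vertices are then at most linear in $l$ or $l'$, and the middle vertex is a combination of $p^2$ and $l\cdot l'$. In $d=3$ the scalar bubble is proportional to $1/|p|$ and the tensor bubble to $(p^2\delta_{ij}-p_ip_j)/|p|$. In both cases the two bubbles and the middle vertex multiply to a polynomial in $p$. The last integral is then scaleless.

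There are two independent checks of these formulas.

First, the $M^3$ term of $\rho_2$ gives $\delta D(0,\omega)/D=\frac43\xi^2\kappa^2\ln(1/\kappa)$. With $s=-i\omega$ this equals $-s\ln s/(96\pi^4n_F^2D^3)$, in agreement with Eq. (31) of [12].

Second, for general $d$ and $\omega=0$, Eqs. (8) and (9) give $\mathcal R=P+cP^3$ with $c=4/3$ and $c=4(d-1)/[3(3d-4)]$, respectively. As $d\to2$ these become the cubic coefficients of $\frac16[(1+2P)^2-(1+2P)^{-1}]$ and $\frac12\sinh2P$. These are the leading-logarithm forms required by Wegner's one-loop anomalous dimensions [10].

**4.** We turn to a bounded sample of the orthogonal class. An ideal contact is a region of large $\kappa^2$, so $P(x,y)$ vanishes on its surface. The identity (7) remains true when $k_j$ is read as a derivative acting on the $j$-th propagator. Each $K_j$ then produces $\delta(x-y)$. The only non-local two-loop term of $\mathcal K$ is therefore $-\frac43\sigma^2\Delta_x\Delta_yP(x,y)^3$.

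The other terms form a symmetric second-order differential operator with an isotropic principal part. Particle conservation requires $\mathcal K\,1=\sigma\kappa^2$, and the non-local term annihilates constants. The local operator must then be $\sigma\kappa^2-\nabla\sigma(x)\nabla$. It remains to find its principal coefficient $\sigma(x)$, which involves only the undifferentiated tadpole $H(x)=\langle Z_{11}(x)^2\rangle$. There are three contributions.

(i) The Gaussian moments are $\langle{\rm tr}(ZZ^T)^2\rangle=m^2(2m+1)H^2$ and $\langle{\rm tr}(ZZ^T)^3\rangle=m^2(5m^2+6m+4)H^3$. At $m\to0$, self-contractions therefore turn $W$ into $(1+H+4H^2)Z$.

(ii) At $m\to0$ we have $\langle ZZ^T\rangle=\langle(ZZ^T)^2\rangle=0$ and $\langle(ZZ^T)_{ab}(Z^TZ)_{cd}\rangle=2H^2\delta_{ab}\delta_{cd}$. The gradient term of (3) is thus multiplied by $1+2H^2$.

(iii) The local part of (8) adds $3H^2$ to this factor.

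Together they give

$$\frac{\sigma}{\sigma(x)}=\frac{(1+H+4H^2)^2}{1+5H^2}=1+2H+4H^2+O(H^3). \tag{16}$$

Let $\mathcal P$ be the Green function of the local operator. By (i), its regularized diagonal is $\mathcal P(x,x)=H+2H^2$ to this order. Consequently, through two loops and in any geometry,

$$\frac{\sigma}{\sigma(x)}=1+2\mathcal P(x,x),\qquad\big[\sigma\kappa^2-\nabla\sigma(x)\nabla\big]\mathcal P(x,y)=\delta(x-y), \tag{17}$$

$$\boxed{\mathcal K(x,y)=\big[\sigma\kappa^2-\nabla\sigma(x)\nabla\big]\delta(x-y)-\frac43\,\sigma^2\Delta_x\Delta_y\,\mathcal P(x,y)^3 .} \tag{18}$$

In $d=3$ the singularity of $\mathcal P^3$ is cut off at $|x-y|\sim a$.

Equations (17) are those of the self-consistent theory [7]. Equation (18) shows that at two loops this theory misses exactly one term. At $\omega=0$ the result is simply $\mathcal R=\mathcal P+\frac43\mathcal P^3$.

As a check, consider a wire of conductance $g$, and let $\tau$ be the resistance measured from one end. Then $\mathcal P(x,x)=\tau(1-g\tau)$, and (17) gives

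$$\frac L\sigma=\int_0^{1/g}\frac{d\tau}{1+2\tau(1-g\tau)},\qquad g=\frac\sigma L-\frac13+\frac{L}{45\sigma}+\dots$$

This agrees with the exact expansion [16]; compare [9].

Now take a wide slab $|x|<L/2$. As in [1], the current density $j$ is constant, so the voltage obeys $(\mathcal K-\sigma\kappa^2)U=0$ inside the slab. To our accuracy the non-local term acts on the unperturbed profile. That profile has $\Delta U=0$ in the interior, while $\mathcal P^3$ and its gradient vanish on the contacts. *The spatial dispersion therefore drops out of the slab profile through two loops*, and $dU/dx=j/\sigma(x)$.

The profile is nevertheless nonlinear, because $\sigma(x)$ is not constant. At $\omega=0$ and at distance $z$ from a contact, the leading term is

$$\mathcal P(x,x)=\sum_{n\ne0}\frac{\xi}{2|n|L}-\sum_n\frac{\xi}{2|z+nL|}=\frac{\xi}{2L}\Big[\psi\Big(\frac zL\Big)+\psi\Big(1-\frac zL\Big)+2\gamma\Big]. \tag{19}$$

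The two sums are taken together, $\psi$ is the digamma function, and $\gamma$ is Euler's constant. Integration gives, with $u=x/L$,

$$U(x)=\frac j\sigma\Big[x+\xi\ln\frac{\Gamma(\frac12+u)}{\Gamma(\frac12-u)}+2\gamma\xi u+\dots\Big]. \tag{20}$$

The expansion fails in a layer next to each contact, whose thickness does not depend on $L$. This layer cuts off the logarithm at some length $b$. Away from these layers, the signal defined in [1], $\Delta U=U(x)-2u\,U(L/2)$, is then

$$\Delta U(x)=\frac{j\xi}{\sigma}\Big[\ln\frac{\Gamma(\frac12+u)}{\Gamma(\frac12-u)}+2u\ln\frac Lb\Big]. \tag{21}$$

For $\xi\ll L_\omega\ll L$, the position-dependent part of (19) is replaced by $-\xi e^{-2\kappa z}/2z$, and the logarithm ends at $L_\omega$. In the normalization of [1], $j=I/L^2$, we obtain with logarithmic accuracy

$$\Delta U_{\max}\simeq4\pi I\Big(\frac\xi L\Big)^2\ln\frac{\min(L,L_\omega)}{b}. \tag{22}$$

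The exponent $\eta$ does not appear. In [1] it entered through the interpolation formula, which keeps a term $|q|^{\eta+2-d}$ in $1/D$ down to $q\sim1/L$. Equation (12) shows that no such term exists at small $q$.

**5.** The correspondence between $\sigma$-models and disordered systems has been questioned [4]. We therefore derive the logarithm again in a microscopic model, without replicas, gradient expansion or dimensional regularization.

Take a finite periodic cubic lattice with $n$ channels on each directed bond. Each node scatters its $N=6n$ incoming channels by an independent Haar-distributed matrix $U_x\in U(N)$. Let $U=\oplus_xU_x$, and let $T$ be the permutation that carries waves along the bonds. For $0<w<1$, which plays the role of $e^{i\omega}$, put

$$F=\sqrt w\,T(1-\sqrt w\,UT)^{-1},\qquad G=U+UFU,\qquad \mathcal R(x-y)=N^{-2}\big\langle{\rm tr}\,G_{xy}G_{xy}^\dagger\big\rangle .$$

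Invariance under $U\to e^{i\phi}U$ gives $\langle{\rm tr}\,G_{xy}G^\dagger_{xy}\rangle=N\delta_{xy}+\langle{\rm tr}\,F_{xy}F^\dagger_{xy}\rangle$.

We use Zirnbauer's exact color-flavor identity [17],

$$\int dU\,e^{\bar\psi_+U\chi_++\bar\chi_-U^\dagger\psi_-}=\int D(Z,\tilde Z)\,{\rm sdet}(1-Z\tilde Z)^N\,e^{\bar\psi_+Z\psi_-+\bar\chi_-\tilde Z\chi_+}.$$

The fields have one bosonic (B) and one fermionic (F) component per channel. The $2\times2$ supermatrices satisfy $\tilde Z_{BB}=Z_{BB}^*$, $|Z_{BB}|<1$ and $\tilde Z_{FF}=-Z_{FF}^*$. The invariant Berezin measure $D(Z,\tilde Z)$ is flat in these coordinates.

Apply the identity at each node, with $\chi_+=\sqrt w\,T\psi_+$ and $\bar\chi_-=\sqrt w\,\bar\psi_-T^\dagger$. Integrating over $\psi_\pm$ with the weight $e^{-\bar\psi_+\psi_+-\bar\psi_-\psi_-}$ gives a factor ${\rm sdet}(1-wZ_x\tilde Z_y)^{-n}$ for each directed bond. The exact action is thus

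$$S=\sum_{k\ge1}\frac1k\sum_{x,y}A_k(x-y)\,{\rm str}(Z_x\tilde Z_y)^k,\qquad A_k(x)=N\delta_{x,0}-nw^k\delta_{|x|,1}. \tag{23}$$

The quantity ${\rm tr}\,F_{xy}F_{xy}^\dagger$ is generated by differentiating the exponential with respect to $\tilde Z^{BB}_x$ and $Z^{BB}_y$. Integration by parts gives

$$\mathcal R=\langle W^{BB}_x\tilde W^{BB}_y\rangle+\frac{\delta_{xy}}N\Big[1-\big\langle(1-Z_x\tilde Z_x)^{-1}_{BB}\,(1-\tilde Z_xZ_x)^{-1}_{BB}\big\rangle\Big], \tag{24}$$

where $W=Z(1-\tilde ZZ)^{-1}$ and $\tilde W=\tilde Z(1-Z\tilde Z)^{-1}$.

This is a finite-dimensional integral. Write $v=Z_{BB}$ and $f=Z_{FF}$. The modulus of the numerical part of $e^{-S}$ is the $n$-th power of

$$\prod_{x\to y}\frac{\sqrt{(1-|v_x|^2)(1-|v_y|^2)}}{|1-wv_x\bar v_y|}\cdot\frac{|1+wf_x\bar f_y|}{\sqrt{(1+|f_x|^2)(1+|f_y|^2)}}.$$

For $w<1$ each factor is at most one, with equality only at the origin. This includes the boundary $|v|=1$ and the points $f=\infty$. Laplace's method therefore applies. At fixed $w$ and lattice size, the Wick expansion about $Z=0$ is a true asymptotic series in $1/N$. Its propagator is $P=A_1^{-1}$, and closed index loops vanish because ${\rm str}\,1=0$.

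Let $*$ denote convolution, let other products be pointwise, and put $h=P^2$. The contractions without index loops give

$$\begin{aligned}\mathcal R={}&P+P^3-2P*[P\,(A_2*h)]+P*P*[P\,(A_2*A_2*h)]\\&-P*P*(A_3h)+2h(0)P-\frac{h(0)}{N}\,\delta+O(N^{-4}).\end{aligned} \tag{25}$$

The corrections in the first line are the three-mode exchanges with zero, one and two quartic vertices. Those in the second line come from the sextic vertex, the quintic terms of $W$ and $\tilde W$, and the bracket in (24). Using $A_k=w^{k-1}A_1+N(1-w^{k-1})\delta$, one checks that the corrections sum to zero over the lattice, as unitarity requires.

Inverting (25) gives $\mathcal K=A_1-\Sigma+O(N^{-2})$. The correction $\Sigma$ is of order $1/N$, and for $|x|>2$ it equals

$$\Sigma=A_1*A_1*P^3-2A_1*[P\,(A_2*h)]+P\,(A_2*A_2*h). \tag{26}$$

In this coefficient let the lattice size tend to infinity, and then let $w\to1$. Both $A_1$ and $A_2$ become $-n$ times the lattice Laplacian, so $\sigma=n$ to leading order. The limit commutes with the Fourier transformation at $q\neq0$ by dominated convergence, since $P(k)\le C/k^2$ and $h(k)\le C/|k|$.

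The lattice Green function has a complete asymptotic expansion $\xi/r+\dots$ in smooth homogeneous functions of degrees $-1,-3,-5,\dots$ [18]. Differences in (26) may therefore be replaced by derivatives, with relative error $O(r^{-2})$. Using $\Delta r^{-k}=k(k-1)r^{-k-2}$, we obtain

$$\Sigma(x)=(120-80+24)\,\frac{\sigma^2\xi^3}{r^7}+O(r^{-9})=\frac8{15}\,\sigma^2\Delta^2\frac{\xi^3}{r^3}+O(r^{-9}). \tag{27}$$

The Fourier transform is ${\rm const}\cdot q^2+\frac8{15}\sigma\xi^2q^4\ln(1/q)+O(q^4)$. This proves the static form of (14) for the first quantum correction of the network. The claim that the same coefficient holds at finite $n$, with the exact $\sigma$, relies on Part 2.

**6.** The term that drops out of the slab profile can be measured with two weak tunnel contacts. Place them at points $x$ and $y$, a distance $r$ apart, deep inside a large grounded sample. Let their level widths be $\gamma_x$ and $\gamma_y$. To leading order in these widths, the mean transmission between the contacts is $T_{xy}=\gamma_x\gamma_y\langle|G^R(x,y)|^2\rangle$. The mean transmission from contact $x$ into the sample is $T_x=2\pi n_F\gamma_x$ [19].

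A bias $V$ on contact $y$ injects the current $I=T_yV$. The mean current through contact $x$ vanishes when it is held at $U=VT_{xy}/T_x$. The widths cancel in the ratio, and $U/I=\mathcal R(r)$. The currents must be averaged, over energy or over pairs of contacts, before this ratio is formed. In ordinary units Eq. (15) becomes

$$U(r)=\frac{I}{4\pi\sigma_{\rm tot}\,r}\left[1+c\,\frac{\xi^2}{r^2}+\dots\right],\qquad \xi=\frac{g_se^2}{4\pi h\,\sigma_{\rm tot}} . \tag{28}$$

Here $\sigma_{\rm tot}$ is the measured conductivity, $h$ is Planck's constant, and $g_s=2$ if spin is conserved and $g_s=1$ otherwise. The omitted terms are of relative order $r^{-4}$, up to logarithms.

Dispersion confined to atomic scales would give no power-law correction in (28). For $\sigma_{\rm tot}=1\ \Omega^{-1}{\rm cm}^{-1}$ and $g_s=2$ one has $\xi\approx60$ nm. In the orthogonal class the correction is then about 5% at $r=0.3\ \mu$m. This distance must be shorter than the dephasing length. Electron interactions, which are important in Si:P, are not included.

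For cold atoms or classical waves at a fixed energy, $R$ can be read off from the spreading of a wave packet. Let $m_k=s\int_0^\infty e^{-st}\langle x^k(t)\rangle\,dt$, where $x$ is one Cartesian coordinate. Expanding the inverse of (2) to order $q^4$ gives

$$R^2(0,is)=\frac{m_4}{12m_2}-\frac{m_2}{2}=\frac c2\,\xi^2\ln\frac1s+{\rm const},\qquad s\to0. \tag{29}$$

Our results concern distances larger than the correlation length. They fix the scale of the dispersion but not the value of $\eta$. If Chalker's form holds at shorter distances, the same two-contact signal there is $U/I\propto(\xi/r)^\eta$. The multifractal exponent should thus be sought at contact separations $r\ll\xi$, and the growth of the non-locality scale can be tested at $r\gg\xi$ by Eq. (28).
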